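# Deterministic Budget Feasible Mechanisms: Ratio 2 in Polynomial Time for Large Markets, and a Golden Ratio Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer with a hard budget wants to purchase items from sellers whose costs are private. For monotone submodular valuations in large markets, a deterministic truthful 2-approximation has been known since 2014, but it takes exponential time. Jalaly and Tardos obtained ratio $1+r$ from any $r$-approximation algorithm for the underlying optimization problem. In polynomial time this gives $1+\frac{e}{e-1}\approx2.58$, and no better $r$ is available.

We show that this loss is unnecessary. We give a deterministic, truthful, budget feasible mechanism that uses polynomially many value queries and has ratio $2+o(1)$ in large markets. It replaces the optimization oracle by a dual certificate that stays valid when two sellers change their bids. The guarantee holds whether largeness is measured by values or by costs.

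Without the large market assumption, we prove that no deterministic truthful mechanism for XOS valuations has ratio below $\frac{3+\sqrt5}{2}\approx2.618$, whatever its running time.

## 1 Introduction

In *budget feasible mechanism design*, introduced by Singer [13], a buyer procures items from strategic sellers, and her budget limits what she pays. The standard example is a requester hiring workers on a crowdsourcing platform. Such markets are large, in the sense that no single worker matters much.

For monotone submodular valuations, a mechanism can lose value in two ways: sellers must be paid more than their costs, and the best affordable set is hard to find. In previous deterministic mechanisms for large markets these losses accumulate. Anari, Goel and Nikzad [2] achieve ratio 2 with exact optimization and 3 in polynomial time. Jalaly and Tardos [10] reduce the latter to 2.58. Our main result removes the remaining gap between these two bounds.

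**Our Model.** The buyer has a budget $B$ and a public monotone valuation $v$, with $v(\emptyset)=0$, which is accessed through value queries. Each of $n$ sellers owns one indivisible item and has a private cost $c_i\ge0$. There is no prior on the costs.

A mechanism collects bids, chooses winners, and pays only the winners. It must be truthful and individually rational, and its total payment must be at most $B$ on every input. The benchmark is
$$opt=\max\{v(T):c(T)\le B\},$$
which ignores both incentives and computation.

**Our Contribution.** Table 1 summarizes the results.

| | Det, LM, exponential time | Det, LM, polynomial time | Det, XOS lower bound |
|---|---|---|---|
| Previous work | 2 [2] | 2.58 [10] | $1+\sqrt2\approx2.414$ [5] |
| This paper | – | **2** | $\frac{3+\sqrt5}{2}\approx$ **2.618** |

*Table 1. Det means deterministic. LM means a large market with a monotone submodular valuation.*

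- In Section 3 we introduce the *certificate mechanism* Greedy-CM. It is deterministic, truthful and budget feasible on all instances, and uses $O(n^5)$ value queries. Its winning set $W$ satisfies $opt\le2v(W)+4v_{\max}$, where $v_{\max}$ is the largest value of an affordable item.
- In Section 4 we deduce ratio $2+o(1)$ when individual values are small, and extend this to markets where individual costs are small. A better oracle in the $1+r$ bound of [10] could not give this result, because polynomially many value queries cannot achieve $r<\frac e{e-1}$ [12].
- In Section 5 we apply the mechanism to crowdsourcing with heterogeneous tasks.
- In Section 6 we prove the lower bound for general markets. It uses an XOS valuation whose clauses contain at most three items.

These results do not determine the optimal ratios. The known large market lower bound is $\frac e{e-1}$ [2], which our mechanism does not reach. Our lower bound comes without a matching mechanism, and its valuation is not submodular.

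**Related Work.** Singer [13] gave the first constant approximation for monotone submodular valuations. The polynomial time ratio in general markets was subsequently reduced to 7.91 [5], 5 [10], 4.75 [3] and most recently 3.796 [9]. Without computational constraints, Anagnostides et al. [1] obtain ratio 3 in general and a deterministic ratio $2+o(1)$ in large markets. They also treat XOS and subadditive valuations.

For additive valuations, Chen, Gravin and Lu [5] proved lower bounds of 2 for universally truthful mechanisms and $1+\sqrt2$ for deterministic ones. Gravin et al. [8] matched the first bound and gave a deterministic 3-approximation. For large additive markets, [2] gives a randomized mechanism with the optimal ratio $\frac e{e-1}$.

In the Bayesian setting with small costs, Balkanski and Hartline [4] give posted prices with ratio $(\frac e{e-1})^2\approx2.5$ against the optimal Bayesian mechanism. Theorem 4.2 obtains ratio $2+o(1)$ against $opt$ with no prior, although it uses sealed bids.

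Our mechanism has the form of the oracle mechanism of [10], with a different stopping value. Making a seller's stopping value independent of his own bid is an idea of [2, 10]. Bounding payments by proportional shares goes back to [13, 5]. The new ingredient is a stopping value that also covers the deviation of any *second* seller.

## 2 Preliminaries

Write $S+i$ for $S\cup\{i\}$, and let $m_i(S)=v(S+i)-v(S)$. In Sections 2–5 the valuation is monotone submodular. Thus $m_i(S)$ is non-negative and non-increasing in $S$, and
$$v(T)\le v(S)+\sum_{\ell\in T}m_\ell(S)\qquad\text{for all }S,T.\tag{1}$$

Our mechanisms first discard every seller who bids above a fixed *cap*. The cap is $B$, except in Theorem 4.2, where it is smaller. Let $A$ be the set of remaining sellers, and let $v_{\max}=\max_{i\in A}v(\{i\})$.

*The large market assumption.* As in [2, 10], a market is $\theta$-large if $v_{\max}\le\theta\cdot opt$. We are interested in the limit $\theta\to0$.

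**Theorem 2.1** (Myerson [11]). *A deterministic mechanism that pays losers nothing is truthful if and only if the following hold.*

- *It is monotone: a winner who lowers his bid still wins.*
- *Each winner is paid his threshold: the supremum of his winning bids, given the other bids.*

Threshold payments are individually rational. It therefore suffices to give a monotone allocation rule whose winners' thresholds sum to at most $B$.

*Greedy runs.* The *density* of seller $\ell$ at a set $S$ is $d_\ell(S)=m_\ell(S)/c_\ell$. We set it to $0$ if $m_\ell(S)=0$, and to $+\infty$ if $m_\ell(S)>0=c_\ell$.

The *greedy run on $X\subseteq A$ from $Q$* starts at the set $Q$ and repeatedly adds the seller of $X$ with the largest positive density, breaking ties by index. It ends when all densities in $X$ are zero. Its *prefixes* are the sets it passes through, including the first and the last. Unless stated otherwise, $Q=\emptyset$.

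**Lemma 2.2.** *Fix all bids except that of seller $i$, and let $P_0\subset\dots\subset P_q$ be the prefixes of the greedy run on $A\setminus\{i\}$. There is a non-decreasing function $t(b)\in\{0,\dots,q,\infty\}$ such that, when $i$ bids $b$ within the cap, the greedy run on $A$ adds $i$ immediately after $P_{t(b)}$. Here $t(b)=\infty$ means that $i$ is never added.*

*Proof.* The two runs agree until $i$ is added. So $t(b)$ is the first $t$ at which $i$ has positive density at $P_t$ and the greedy rule prefers him to every other seller. For each fixed $t$, this condition remains true when $b$ decreases. ∎

## 3 The Certificate Mechanism for Submodular Valuations

For a set $S$, consider the larger of two numbers: $v(S)$, and $B$ times the best density at $S$. By (1), twice this quantity is an upper bound on $opt$, for *every* $S$. We may therefore minimize it over any family of sets and still have a target of at least $opt/2$. No approximation of $opt$ is needed, and the family can be chosen entirely to control payments.

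The threshold of a seller $j$ is determined by the greedy run without $j$, so the family should contain the prefixes of that run for every $j$. For truthfulness, the target used for seller $i$ should not depend on his bid. We achieve both by allowing $i$ to occupy every possible position in these runs.

For $i,j\in A$, possibly equal, let $\mathcal F(i,j)$ consist of

1. every prefix $P$ of the greedy run on $A\setminus\{i,j\}$, and
2. for each such $P$, every prefix of the greedy run on $A\setminus\{i,j\}$ from $P+i$.

Define
$$H_{ij}(S)=\max\Big\{v(S),\ B\max_{\ell\in A\setminus\{i,j\}}d_\ell(S)\Big\},\qquad R_i=\min_{j\in A}\ \min_{S\in\mathcal F(i,j)}H_{ij}(S),$$
where an empty maximum is $0$. Given $A$, neither $\mathcal F(i,j)$ nor $H_{ij}$ depends on $c_i$ or $c_j$. Hence $R_i$ does not depend on $c_i$. It is finite, because $H_{ij}(S)=v(S)$ at the last prefix of each run.

> **Greedy-CM**$(A,B)$ (Greedy Certificate Mechanism)
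>
> 1. Compute $R_i$ for every $i\in A$.
> 2. Let $S_0\subset S_1\subset\cdots$ be the prefixes of the greedy run on $A$.
> 3. The seller $i$ added at step $s$ wins if and only if $v(S_s)\le R_i$. Sellers who are never added lose.

**Lemma 3.1.** *Greedy-CM is monotone.*

*Proof.* Seller $i$ wins with a bid $b$ within the cap exactly when $t(b)<\infty$ and $v(P_{t(b)}+i)\le R_i$. Lowering $b$ does not change $R_i$. By Lemma 2.2 and monotonicity of $v$, it cannot increase $t(b)$ or $v(P_{t(b)}+i)$. ∎

The next lemma compares the outcome with the optimum for every budget simultaneously.

**Lemma 3.2.** *Let $W$ be the winning set of Greedy-CM. For every $\lambda\ge0$ and every $T\subseteq A$ with $c(T)\le\lambda B$,*
$$v(T)\le(1+\lambda)\,v(W)+(3+\lambda)\,v_{\max}.$$

*Proof.* If every seller added by the greedy run wins, then all marginal values at $W$ are zero, and (1) gives $v(T)\le v(W)$.

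Otherwise, let $i$ be the first seller in the run who loses, and suppose he is added at step $s$. Then $S_{s-1}\subseteq W$, so
$$R_i<v(S_s)\le v(W)+v_{\max}.\tag{2}$$
Choose $j$ and $S$ with $H_{ij}(S)=R_i$. Then $v(S)\le R_i$, and $m_\ell(S)\le c_\ell R_i/B$ for every $\ell\in A\setminus\{i,j\}$. This includes sellers of cost zero, since $R_i$ is finite. Sellers $i$ and $j$ each have marginal value at most $v_{\max}$. By (1),
$$v(T)\le R_i+\frac{c(T)}B\,R_i+2v_{\max}\le(1+\lambda)R_i+2v_{\max}.$$
Substituting (2) completes the proof. ∎

Budget feasibility is where the second seller in the definition of $R_i$ is used. The certificate of the *last* winner bounds the threshold of *every* winner.

**Lemma 3.3.** *With threshold payments, Greedy-CM is budget feasible.*

*Proof.* Assume $W\ne\emptyset$. Let $k$ be the winner who is added last, and let $Y$ be the value of the greedy prefix ending with $k$. Then $0<Y\le R_k$. For $i\in W$, let $\mu_i$ be the marginal value of $i$ when he is added. The marginal values along the run telescope, so $\sum_{i\in W}\mu_i\le Y$. It suffices to show that each winner $i$ has threshold at most $B\mu_i/Y$.

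Fix a winner $i$ and a bid $b\ge c_i$ with which he still wins. In the notation of Lemma 2.2, put
$$P=P_{t(b)},\qquad \rho=\max_{\ell\in A\setminus\{i\}}d_\ell(P).$$

First we use the certificate of $i$. We have $P\in\mathcal F(i,i)$, and $i$ wins with bid $b$, so
$$H_{ii}(P)\ge R_i\ge v(P+i)>v(P).$$
Since $H_{ii}(P)=\max\{v(P),B\rho\}$, it follows that $H_{ii}(P)=B\rho$.

Next we use the certificate of $k$, computed at the original bids. We claim that $P\in\mathcal F(k,i)$. For $k=i$ this was just noted. For $k\ne i$, recall that $P$ is a prefix of the greedy run on $A\setminus\{i\}$. Whenever that run adds a seller other than $k$, he is also the greedy choice within $A\setminus\{k,i\}$. Hence $P$ is a set of the first kind in $\mathcal F(k,i)$ if $k\notin P$, and of the second kind if $k\in P$. Therefore
$$Y\le R_k\le H_{ki}(P)\le H_{ii}(P)=B\rho.$$
The third inequality holds because $H_{ki}$ maximizes over a subset of the sellers used in $H_{ii}$.

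With bid $b$, seller $i$ is the greedy choice at $P$. If $b>0$, this gives $m_i(P)/b\ge\rho\ge Y/B$. Also $t(b)\ge t(c_i)$, so submodularity gives $m_i(P)\le\mu_i$. Thus $b\le B\mu_i/Y$, which also holds when $b=0$. ∎

*Computing the outcome and the payments.* Each family $\mathcal F(i,j)$ is generated by $O(n)$ greedy runs. A run takes $O(n^2)$ queries, which also determine $H_{ij}$ on all its prefixes. All the numbers $R_i$ are therefore found with $O(n^5)$ queries and arithmetic operations.

For a winner $i$, call an index $t$ *good* if $m_i(P_t)>0$ and $v(P_t+i)\le R_i$. The good indices form an initial segment. So $i$ wins exactly when his bid is within the cap and the greedy rule prefers him at $P_t$ for some good $t$. His threshold is the smaller of the cap and
$$\max_{t\text{ good}}\ \frac{m_i(P_t)}{\max_{\ell\in A\setminus\{i\}}d_\ell(P_t)}.$$
Each denominator is positive, because $H_{ii}(P_t)\ge R_i>v(P_t)$. An infinite denominator gives the value $0$.

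We have proved the following theorem.

**Theorem 3.4.** *For every monotone submodular valuation, Greedy-CM is deterministic, truthful, individually rational and budget feasible. Its allocation and payments can be computed with $O(n^5)$ value queries and arithmetic operations. Its winning set satisfies $opt\le2v(W)+4v_{\max}$.*

## 4 A Polynomial Time 2 Approximation Mechanism for Large Markets

Substituting $v_{\max}\le\theta\cdot opt$ in Theorem 3.4 gives our main result. The mechanism does not need to know $\theta$.

**Theorem 4.1.** *In $\theta$-large markets with $\theta<1/4$, Greedy-CM is a deterministic, truthful, budget feasible, polynomial time mechanism with approximation ratio $\frac2{1-4\theta}$.*

The factor 2 in this analysis is tight. Let $v(S)=|S|$, with $q$ sellers of cost $0$ and $q$ sellers of cost $B/q$, so that $opt=2q$. For each $i$, the set $S$ of zero-cost sellers other than $i$ belongs to $\mathcal F(i,i)$ and has $H_{ii}(S)\le q$. Hence every $R_i$ is at most $q$, and $v(W)\le q$.

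The other common definition of a large market asks that costs be small relative to the budget [2, 4]. Individual values may then be large. We handle this by first buying a few valuable items at a fixed price. Let $h\ge3$ be an integer.

> **Small-Cost-CM**$(h,B)$
>
> 1. Let $A$ be the set of sellers who bid at most the cap $B/h^2$.
> 2. Build $Z\subseteq A$ by adding, $\min\{h,|A|\}$ times, a new seller of largest marginal value. Break ties by index.
> 3. Let $W$ be the output of Greedy-CM on $A\setminus Z$, with budget $(1-\frac1h)B$ and valuation $v'(S)=v(S\cup Z)-v(Z)$.
> 4. Return $Z\cup W$.

**Theorem 4.2.** *With threshold payments, Small-Cost-CM is deterministic, truthful, budget feasible, and runs in polynomial time. If every cost is at most $B/h^2$, its approximation ratio is at most $2+\frac1{h-1}$.*

*Proof.* A seller who changes his bid within the cap changes neither $A$ nor $Z$. Monotonicity therefore follows from Lemma 3.1. Each seller in $Z$ has threshold $B/h^2$, for a total of at most $B/h$. By Lemma 3.3, the sellers in $W$ receive at most $(1-\frac1h)B$.

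Suppose all costs are at most $B/h^2$. If $Z=A$, the outcome is optimal. Otherwise, every remaining seller has marginal value at $Z$ no larger than any of the $h$ gains made while building $Z$. So singleton values under $v'$ are at most $v(Z)/h$.

Let $T$ be an optimal set, and apply Lemma 3.2 to $v'$ and $T\setminus Z$ with $\lambda=\frac h{h-1}$. This gives
$$opt\le v(Z)+v'(T\setminus Z)\le\Big(1+\frac{3+\lambda}h\Big)v(Z)+(1+\lambda)v'(W).$$
Since $\lambda(h-1)=h\ge3$, we have $\frac{3+\lambda}h\le\lambda$. Hence $opt\le(1+\lambda)\,v(Z\cup W)$. ∎

## 5 Application to Hiring in Crowdsourcing Markets

In the model of Goel, Nikzad and Singla [7], a bipartite graph records which workers can perform which tasks, and each task has a value. The value $v(S)$ of a set of workers is the largest value of a matching from $S$ to the tasks. Every hired worker must receive a distinct task. The mechanisms of [7, 10] have ratio $1+\frac e{e-1}$ in large markets.

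We use two facts from [10, Section 5]. First, $v$ is monotone submodular. Second, if some maximum value matching of $S$ covers $S$, and $m_i(S)>0$, then some maximum value matching of $S+i$ covers $S+i$.

**Corollary 5.1.** *For $\theta<1/4$, Greedy-CM has ratio $\frac2{1-4\theta}$ in $\theta$-large crowdsourcing markets with heterogeneous tasks, and every winner can be assigned a distinct task.*

*Proof.* List the winners in greedy order. Each has positive marginal value at the greedy prefix preceding him. By submodularity, he also has positive marginal value at the set of earlier winners. Applying the second fact inductively gives a matching of value $v(W)$ that covers $W$. The ratio follows from Theorem 4.1. ∎

## 6 A Lower Bound for General Markets

We now drop the large market assumption and consider XOS valuations, which are maxima of non-negative additive functions, called *clauses*. Budget feasible mechanisms beyond submodular valuations were first studied systematically in [6]. Let $B=1$ and $\varphi=\frac{1+\sqrt5}2$, so that $\varphi^2=1+\varphi$.

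We begin with an observation in the spirit of the lower bounds of [5]: two sellers whose bids exactly exhaust the budget can almost never both win.

**Lemma 6.1.** *Fix a deterministic, truthful, budget feasible mechanism, two sellers $a$ and $r$, and the bids of all other sellers. There is at most one $y\in[0,1]$ for which both $a$ and $r$ win when they bid $(1-y,y)$.*

*Proof.* Suppose this happens for both $y$ and $y'$, with $y<y'$. Then $a$ has threshold at least $1-y$ when $r$ bids $y$. Likewise, $r$ has threshold at least $y'$ when $a$ bids $1-y'$. At the bids $(1-y',y)$ both sellers win, and their payments total at least $1-y+y'>1$. ∎

Our instance is a chain of such pairs. In each pair after the first, the expensive seller is additive with the preceding pair. If he wins, he keeps his high payment after lowering his bid to zero. Too little budget then remains to buy anything that adds to his value.

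**Theorem 6.2.** *For every $K\ge1$ there is an XOS valuation on $2K+2$ sellers for which every deterministic, truthful, budget feasible mechanism has ratio at least $\varphi^2-\varphi^{-K-1}$. Hence no such mechanism has ratio below $\varphi^2$ for all XOS valuations.*

*Proof.* The sellers are $a_k$ and $r_k$ for $0\le k\le K$. Give $r_k$ weight $1$, and give $a_k$ weight $t_k=\varphi-\varphi^{-k-1}$. Then
$$t_0=1,\qquad t_k\ge1,\qquad \varphi\,t_k=1+t_{k-1}\quad(k\ge1).\tag{3}$$
Define
$$C_k=\{a_k,a_{k-1},r_{k-1}\}\quad(1\le k\le K),\qquad C_{K+1}=\{a_K,r_K\},$$
and let $v(S)$ be the maximum over $k$ of the weight of $S\cap C_k$.

*Choosing the bids.* For each $k$, let $I_k$ be a set of $K+2$ numbers in the interval $(2^{-k-2},2^{-k-1})$. Draw $y_k\in I_k$ uniformly and independently, so that $\frac12>y_0>\dots>y_K>0$. In the profile $c$, seller $r_k$ bids $y_k$ and seller $a_k$ bids $1-y_k$. For $k\ge1$, let $c^k$ be the profile obtained from $c$ by lowering the bid of $a_k$ to $0$. Consider the following events.

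- $E_0$: both $a_0$ and $r_0$ win at $c$.
- $E_k$, for $1\le k\le K$: seller $r_k$ wins at $c^k$ and is paid exactly $y_k$.

By Lemma 6.1, $E_0$ has probability at most $\frac1{K+2}$. In $c^k$, the only bid that depends on $y_k$ is that of $r_k$. His threshold is therefore independent of $y_k$, and $E_k$ also has probability at most $\frac1{K+2}$. There are $K+1$ events, so we can fix $y_0,\dots,y_K$ for which none occurs.

*Case 1: some $a_k$ with $k\ge1$ wins at $c$.* Then $a_k$ also wins at $c^k$, where he is paid at least $1-y_k$. Every other winner at $c^k$ is paid at most $y_k$, and so bids at most $y_k$. The only such sellers are $r_k,\dots,r_K$. If $r_k$ won, he would be paid exactly $y_k$, which is excluded.

The winners at $c^k$ thus lie in $\{a_k,r_{k+1},\dots,r_K\}$. No clause contains two of these sellers, so the mechanism obtains value at most $t_k$. The set $C_k$ costs exactly $1$ at $c^k$, and by (3) its value is
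$$t_k+t_{k-1}+1=(1+\varphi)\,t_k=\varphi^2t_k.$$
The ratio at $c^k$ is at least $\varphi^2$.

*Case 2: no $a_k$ with $k\ge1$ wins at $c$.* The winners at $c$ lie in $\{a_0,r_0,\dots,r_K\}$. The only two of these sellers who share a clause are $a_0$ and $r_0$, and they do not both win. The mechanism therefore obtains value at most $1$. The set $\{a_K,r_K\}$ costs $1$ and has value $t_K+1=\varphi^2-\varphi^{-K-1}$. ∎
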